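\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\title{Negative-weight percolation on random regular graphs\\ has a transition of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of a random $r$-regular graph on $n$ vertices weight $-1$ with probability $\rho$ and weight $+1$ otherwise, and choose disjoint loops of least total weight. From simulations and the cavity method, Melchert, Hartmann and M\'ezard predicted that for $r=3$ the density of the loops vanishes like $(\rho-\rho_c)^2$ at $\rho_c=0.075(2)$. We disprove this prediction and determine the critical behavior. The critical point is $\rho_c=\frac12\bigl(1-\sqrt{1-(r-1)^{-2}}\bigr)$, and the density is $\exp[-(\kappa+o(1))/\sqrt{\rho-\rho_c}\,]$ for an explicit constant $\kappa$. The same formula gives the optimal weight per vertex, the relative length of the longest negative loop, and the bit error rate of the cycle code of the graph. Long negative loops first appear at $\rho_c+(\kappa^2+o(1))/\log^2 n$. The results on loops extend to general weight distributions, and the density formula holds on all locally tree-like regular expanders.
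\end{abstract}

\section{Introduction}

Statistical physics has supplied many predictions for optimization problems on graphs with random edge weights. Some have been proved, such as the limiting cost of the random assignment problem \cite{Ald01}. Others, particularly critical exponents fitted to numerical data, have turned out to be wrong \cite{Ald05,DG}. This paper settles the predicted mean-field behavior of the loop density in \emph{negative-weight percolation}.

Consider a graph whose edges have independent weights of either sign. A \emph{loop} is a simple cycle, and a \emph{ground state} is a union of vertex-disjoint loops, possibly empty, whose total weight is as small as possible. Melchert and Hartmann \cite{MH} introduced the model, which is related to ground states of planar spin glasses. They observed on lattices that macroscopic loops appear once the proportion of negative edges passes a critical value. Later simulations suggested that the upper critical dimension of this transition is $6$ \cite{MAH}.

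Melchert, Hartmann and M\'ezard \cite{MHM} sought the mean-field exponents by studying the random $3$-regular graph, with weights equal to $-1$ with probability $\rho$ and to $+1$ otherwise. In their simulations the configuration must also contain a path between two prescribed vertices, and the order parameter is the length of this path divided by the number $n$ of vertices. In their cavity calculation the order parameter is the density of the loops. They reported that the two approaches agree, with critical point $0.075(2)$ and with an order parameter that vanishes like $(\rho-\rho_c)^\beta$ for $\beta=2$. They also reported a critical window of width $n^{-1/3}$, and took these exponents as confirmation that the upper critical dimension is $6$.

We show that no finite exponent $\beta$ describes the transition. For degree $r\geq3$, put $D=r-1$ and
\begin{equation}\label{eq:constants}
 \rho_c=\frac{1-\sqrt{1-D^{-2}}}{2},\qquad
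 \kappa=\frac{\pi\log\bigl(D+\sqrt{D^2-1}\bigr)}{2\,D^{1/2}(D^2-1)^{1/4}}
\end{equation}
(see Table~\ref{tbl}). Let $X_n$ be the total length of a ground state, the absolute value of its weight, or the length of the longest negative loop. For $\rho\le\rho_c$ we have $X_n/n\to0$, and for $\rho>\rho_c$ the ratio stays bounded away from $0$. For fixed $\rho$ slightly above $\rho_c$, with probability tending to $1$,
\begin{equation}\label{eq:main}
 \frac{X_n}{n}=\exp\left[-\frac{\kappa}{\sqrt{\rho-\rho_c}}+O\Bigl(\log\frac1{\rho-\rho_c}\Bigr)\right]
\end{equation}
(Theorem~\ref{thm:main}). The upper bound in \eqref{eq:main} also applies to the length of the prescribed path, so both order parameters of \cite{MHM} vanish faster than every power of $\rho-\rho_c$.

The finite-size behavior helps to explain the simulations. Negative loops longer than $\log^5 n$ first appear at
\begin{equation}\label{eq:shift}
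 \rho=\rho_c+\frac{\kappa^2}{\log^2 n}+O\Bigl(\frac{\log\log n}{\log^3 n}\Bigr)
\end{equation}
(Theorem~\ref{thm:window}), so the apparent critical point converges more slowly than any power of~$n$. For $r=3$ and $n=16384$, the largest size in \cite{MHM}, the second term is about $0.013$. This is comparable to the difference between $0.075$ and the true value $\rho_c=0.06698\ldots$. At $\rho_c$ itself the negative loops have bounded length, and the limiting probability that one exists jumps there from a small value to $1$.

\begin{table}[t]
\[
\begin{array}{cccc}
 r & \rho_c & \kappa & \lim\Pr[\text{some loop is negative}]\text{ at }\rho=\rho_c\\ \hline
 3 & 0.066987 & 1.111 & 0.081\\
 4 & 0.028595 & 0.951 & 0.048\\
 5 & 0.015877 & 0.823 & 0.035\\
 6 & 0.010102 & 0.728 & 0.027
\end{array}
\]
\caption{Constants for the random $r$-regular graph with weights $\pm1$. For every $\rho>\rho_c$ the limit in the last column is $1$.}
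\label{tbl}
\end{table}

We prove \eqref{eq:main} and \eqref{eq:shift} for general weight distributions with exponential moments. For \eqref{eq:main} the graph need not be random: it suffices that it is a regular expander with few short cycles. We do not prove that a single loop of the ground state, or the prescribed path, has linear length. Nor do we analyze the sign of the weight of that path, which is the finite-size observable of \cite{MHM}, or the model on lattices.

The value $\rho_c$ is known in coding theory as the threshold for block errors in cycle codes, that is, for the existence of one loop of weight at most $0$. Decreusefond and Z\'emor \cite{DZ} proved that it is an upper bound for regular graphs, and it is attained by suitable graphs \cite{TZ,AB}; see also \cite{NZ}. Those results do not address the number of wrong bits above the threshold, which we obtain in Section~\ref{sec:codes}.

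The closest work on critical behavior concerns the complete graph with exponential weights. For the longest path of small average weight, Ding and Goswami \cite{DG} found an essential singularity in place of the exponent $3$ predicted by Aldous \cite{Ald05}, and A\"id\'ekon and Hu \cite{AH} found the sharp constant in it. For the cycle of least mean weight, a discontinuity and a correction of order $1/\log^2n$ were established in \cite{MW,DSW}. A transition of infinite order in the planted matching problem was predicted in \cite{SSZ} and proved in \cite{DWXY}. The constant in the exponent has the same form as in the survival probability of a killed branching random walk \cite{GHS}. In our setting the degree is bounded and the graph may be fixed in advance, so no unexposed edges are available for joining paths together.

We begin with an exact sinusoidal eigenfunction for the weight along a path. A first-moment estimate and a cycle lemma then give all our upper bounds, and the subcritical phase follows from these. For the lower bounds we count only paths that are \emph{uniformly light}, meaning that their partial sums stay within a strip. This restriction was used for second-moment estimates by Mathieu and Wilson \cite{MW} and by Ding \cite{Ding}. We weight these paths by the eigenfunction, which makes the first and second moments match up to a power of the width of the strip. We then pack many well-separated paths into the graph and join them into one loop, using only expansion. Packing followed by joining is also the plan of \cite{DG,DWXY}.

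\section{Review of regular graphs and tilted weights}

Throughout, $r\ge3$ and $D=r-1$. Paths are self-avoiding and oriented, and $|F|$ is the number of edges of $F$. We write whp for ``with probability tending to $1$ as $n\to\infty$''.

A sequence of $r$-regular graphs $G_n$ on $n$ vertices is \emph{tree-like} if, for each fixed $k$, it has $o(n)$ cycles of length at most $k$. A graph is \emph{$\alpha$-expanding} if every set $S$ of at most half its vertices has at least $\alpha|S|$ neighbors outside $S$. Its diameter is then $O(\log n)$.

The random regular graph $G_{n,r}$, with $rn$ even, is obtained by pairing $rn$ half-edges uniformly and conditioning on the result being simple. We use the following facts \cite{Bol80,Bol88,Wor}. The pairing is simple with probability bounded away from $0$. It contains $k=o(\sqrt n)$ given disjoint pairs with probability $(1+O(k^2/n))(rn)^{-k}$. For fixed $k_0$, the numbers of cycles of lengths $k=3,\dots,k_0$ in $G_{n,r}$ converge to independent Poisson variables with means $D^k/(2k)$, and whp these cycles are disjoint. Whp $G_{n,r}$ is $\alpha$-expanding for some $\alpha=\alpha(r)>0$. By conditioning on the graph, our results for tree-like expanders therefore apply to $G_{n,r}$.

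The edge weights are independent copies of a variable $w$ with $\E w>0$, $\Pr[w<0]>0$, and $\E e^{t|w|}<\infty$ for all $t$. The function $t\mapsto\E e^{-tw}$ has a unique minimizer $\theta>0$. We work with the rescaled weights $\xi=\theta w$, write $\xi(F)$ for the total rescaled weight of $F$, and set
\[
 \eps=\log\bigl(D\,\E e^{-\xi}\bigr),\qquad \sigma^2=\frac{\E[\xi^2e^{-\xi}]}{\E e^{-\xi}} .
\]
The critical point will be $\eps=0$. For weights $\pm1$ with $0<\rho<1/2$,
\[
 \theta=\sigma=\tfrac12\log\frac{1-\rho}{\rho},\qquad \eps=\log\bigl(2D\sqrt{\rho(1-\rho)}\bigr).
\]
At $\rho_c$ we have $\eps=0$, $\sigma=\log(D+\sqrt{D^2-1})$ and $d\eps/d\rho=2D\sqrt{D^2-1}$. Hence
\begin{equation}\label{eq:translate}
 \frac{\pi\sigma}{\sqrt{2\eps}}=\frac{\kappa\,(1+O(\rho-\rho_c))}{\sqrt{\rho-\rho_c}}\qquad\text{as }\rho\downarrow\rho_c .
\end{equation}

To keep the estimates uniform, we fix $B$ and consider only laws with
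\[ \E e^{2|\xi|}\le B\qquad\text{and}\qquad\sigma\ge1/B. \]
One $B$ serves for all $\rho$ in a compact subset of $(0,1/2)$. The positive constants $c$ and $C$, which may change from line to line, and the constants in $O(\cdot)$, depend only on $r$, $B$ and $\alpha$ unless we say otherwise. A union bound shows that whp
\begin{equation}\label{eq:max}
 \max_e|\xi_e|\le\log n .
\end{equation}

Define the tilted variable $\zeta$ by
\begin{equation}\label{eq:tilt}
 D\,\E\bigl[e^{-\xi}g(-\xi)\bigr]=e^{\eps}\,\E g(\zeta)\qquad\text{for bounded measurable }g.
\end{equation}
The choice of $\theta$ gives $\E\zeta=0$, and $\E\zeta^2=\sigma^2$. Since $B^{-1/2}\le\E e^{-\xi}\le1$, we have $|\eps|\le C$ and $\E e^{|\zeta|}\le C$. H\"older's inequality gives $\E\zeta^+=\E\zeta^-\ge\sigma^3/(2\sqrt{\E\zeta^4})\ge c$. It follows that for some $c_0=c_0(B)>0$,
\begin{equation}\label{eq:nondeg}
 \Pr[c_0\le\zeta\le1/c_0]\ge c_0\qquad\text{and}\qquad\Pr[c_0\le-\zeta\le1/c_0]\ge c_0 .
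\end{equation}

The width of our strip is a parameter $A$, always larger than a suitable constant. We put $K=10\log A$ and define the \emph{gain} of an edge to be
\[ h_e=\eta-\xi_e, \]
where $\eta=A^{-3}$ for the upper bounds and $\eta=-A^{-3}$ for the lower bounds.

\begin{lemma}\label{lem:eigen}
For each $b\in[1/A,4/A]$ there are real numbers $a=O(A^{-2})$ and $\Lambda>0$ with
\[ \log\Lambda=\eps-\sigma^2b^2/2+O(A^{-3}) \]
such that, for any $y$, the function $f(x)=e^{(1+a)x}\sin(b(x+y))$ satisfies
\[ D\,\E\bigl[f(x+h);\,|\xi|\le K\bigr]=\Lambda f(x)\qquad\text{for all real }x. \]
\end{lemma}

\begin{proof}
For complex $z$ with $|z|\le5/A$, equation \eqref{eq:tilt} gives
\[
 \Phi(z):=D\,\E\bigl[e^{(1+z)h};\,|\xi|\le K\bigr]=e^{\eps+(1+z)\eta}\,\E\bigl[e^{z\zeta};\,|\zeta|\le K\bigr].
\]
Removing the truncation changes the last expectation by $O(e^{-K/2})=O(A^{-5})$. Taylor expansion then yields
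\[ \log\Phi(z)=\eps+\sigma^2z^2/2+O(A^{-3}). \]
At $z=a+ib$ the imaginary part is $\sigma^2ab+O(A^{-3})$. This changes sign between $a=-CA^{-2}$ and $a=CA^{-2}$, so it vanishes at some $a$ in between. Take $\Lambda=\Phi(a+ib)$, which is real. The function $e^{(1+a+ib)x+iby}$ satisfies the required identity, and so does its imaginary part $f$.
\end{proof}

Note that $1/2\le e^{ax}\le2$ for $0\le x\le A$.

\section{The expected number of persistent edges}

In this section $\eta=A^{-3}$ and $m=\lceil A^4\rceil$. A directed edge is \emph{persistent} if it is the first edge of a path of length $m$ along which all partial sums of the gains are nonnegative. For a large enough constant $C_1$, we assume that
\begin{equation}\label{eq:sub}
 A\ge C_1\qquad\text{and}\qquad\eps\le\frac{\pi^2\sigma^2}{2A^2}-C_1\frac{\log A}{A^3}.
\end{equation}

\begin{lemma}\label{lem:persistent}
Under \eqref{eq:sub}, each directed edge of any $r$-regular graph is persistent with probability at most $CA^4e^{-A}$.
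\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:eigen} with $b=\pi/(A+2K+4)$ and $y=K+2$. Then $f\ge0$ on $[-K-2,A+K+2]$, and $ce^x/A\le f(x)\le2e^x$ on $[0,A]$. For $x\in[0,A]$ define
\[ \cM g(x)=D\,\E\bigl[g(x+h);\,x+h\in[0,A]\bigr]. \]
Splitting according to whether $|\xi|\le K$, we get
\[
 \cM f(x)\le\Lambda f(x)+Ce^x\,\Pr[|\zeta|>K]\le(\Lambda+CA^{-9})f(x)\le(1-A^{-3})f(x).
\]
The last step uses \eqref{eq:sub} and $b^2=\pi^2/A^2-O(A^{-3}\log A)$. Hence the exponential function satisfies
\begin{equation}\label{eq:confined}
 (\cM^k\exp)(0)\le CA(1-A^{-3})^k .
\end{equation}

At most $D^k$ paths of length $k$ begin with the given edge. Write $H_1,H_2,\dots$ for the partial sums of the gains along such a path. If the edge is persistent, then either some path of length $m$ has all its $H_j$ in $[0,A]$, or some path of length $k\le m$ has $H_1,\dots,H_{k-1}\in[0,A]$ and $H_k>A$. Bound the indicator of the first event by $e^{H_m}$, and that of $H_k>A$ by $e^{H_k-A}$. The probability of persistence is then at most
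\[
 (\cM^m\exp)(0)+e^{-A}\,D\,\E[e^h]\sum_{k=1}^m(\cM^{k-1}\exp)(0),
\]
which is at most $CA^4e^{-A}$ by \eqref{eq:confined}.
\end{proof}

Next we use a form of the cycle lemma, or of Pliss's lemma \cite{Pliss}.

\begin{lemma}\label{lem:cycle}
If $\Gamma$ is an oriented loop of length greater than $m$, then its total gain is at most the sum of the gains of its persistent edges. The same holds for a path, if we add the positive parts of the gains of its last $m$ edges.
\end{lemma}

\begin{proof}
Let $\Gamma$ have length $\ell$, gains $h_1,\dots,h_\ell$ and partial sums $H_0=0,H_1,\dots,H_\ell$. Persistent edges have nonnegative gain, so we may assume that $H_\ell>0$. For a loop, continue the gains periodically. In both cases let $u_k=\min_{j\ge k}H_j$. Then $u_\ell-u_0\ge H_\ell$.

We have $u_{k-1}=\min(H_{k-1},u_k)$. If $u_k>u_{k-1}$, then $H_j\ge H_{k-1}$ for all $j\ge k$, and $u_k-u_{k-1}\le h_k$. In that case the $k$th edge is persistent, unless it is one of the last $m$ edges of a path. Now sum over $k=1,\dots,\ell$.
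\end{proof}

\begin{theorem}\label{thm:upper}
Let $G_n$ be tree-like, and fix a weight law and a number $A$ satisfying \eqref{eq:sub}. Whp, every edge-disjoint union $F$ of loops and at most one path satisfies
\[ A^{-3}|F|-\xi(F)\le CA^5e^{-A}n . \]
\end{theorem}

\begin{proof}
The left side is the total gain of $F$. Let $Z$ be the sum of the gains of all persistent directed edges. By Lemma~\ref{lem:persistent},
\[ \E Z\le rn\bigl(A\cdot CA^4e^{-A}+\E[h;\,h>A]\bigr)\le CA^5e^{-A}n . \]
Each term of $Z$ has finite variance and depends on the weights within distance $m$ of its edge. So $Z$ has variance $O_A(n)$, and whp $Z\le CA^5e^{-A}n$.

The sum of $|h_e|$ over the edges that lie on loops of length at most $m$ has expectation $o(n)$. By \eqref{eq:max}, whp any $m$ edges have total absolute gain $o(n)$. Lemma~\ref{lem:cycle} now bounds the gain of every $F$ by $Z+o(n)$.
\end{proof}

\section{Below the critical point: short negative loops}

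\begin{lemma}\label{lem:nolong}
There is a constant $C$ such that the following holds for any $r$-regular graphs on $n$ vertices, with a weight law that may depend on $n$. If
\[ \eps\le\frac{\pi^2\sigma^2}{2\log^2n}-C\,\frac{\log\log n}{\log^3n}, \]
then whp every loop of weight at most $0$ has length at most $\log^5n$.
\end{lemma}

\begin{proof}
Take $A=\log n+5\log\log n$, so that \eqref{eq:sub} holds. By Lemma~\ref{lem:persistent}, the expected number of persistent edges is $O(1/\log n)$. A loop of weight at most $0$ has positive gain. By Lemma~\ref{lem:cycle}, it contains a persistent edge if it is longer than $m$, and $m\le\log^5n$.
\end{proof}

The remaining loops are handled by Poisson approximation. As for the cycles of the complete graph in \cite{MW}, their expected number stays finite at the critical point.

\begin{theorem}\label{thm:poisson}
Fix a weight law with $\eps\le0$. In $G_{n,r}$, the total length of the loops of weight at most $0$ is bounded in probability. The number of negative loops converges to a Poisson variable with mean
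\[ \lambda=\sum_{k\ge3}\frac{D^k}{2k}\,\Pr[\xi_1+\dots+\xi_k<0]<\infty . \]
\end{theorem}

\begin{proof}
Let $S_k$ be a sum of $k$ independent copies of $\zeta$. By the Berry--Esseen theorem, $S_k$ lies in any given unit interval with probability at most $C/\sqrt k$. So \eqref{eq:tilt} gives
\[ D^k\,\Pr[\xi_1+\dots+\xi_k\le0]=e^{\eps k}\,\E[e^{-S_k};\,S_k\ge0]\le C/\sqrt k . \]
For $k\le\log^5n$, the expected number of $k$-cycles in $G_{n,r}$ is at most $CD^k/k$. Together with Lemma~\ref{lem:nolong}, this shows that a loop of weight at most $0$ and length greater than $k_0$ exists with probability $O(k_0^{-1/2})+o(1)$.

The loops of length at most $k_0$ are whp disjoint, and then their weights are independent. Thinning their Poisson counts, and letting $k_0\to\infty$, proves both claims.
\end{proof}

For weights $\pm1$, let $\tau$ be the first time at which $w_1+\dots+w_k<0$. The Sparre Andersen identity \cite[Section~XII.7]{Feller} is the power series identity
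\[
 \sum_{k\ge1}\frac{z^k}{k}\Pr[w_1+\dots+w_k<0]=-\log\bigl(1-\E[z^\tau;\,\tau<\infty]\bigr),
\]
and here $\E[z^\tau;\,\tau<\infty]=\bigl(1-\sqrt{1-4\rho(1-\rho)z^2}\bigr)/(2(1-\rho)z)$. At $\rho=\rho_c$ and $z=D$ this equals $2D\rho_c$, so
\[ 2\lambda=-\log(1-2D\rho_c)-D\rho_c-D^2\rho_c^2/2 . \]
The last column of Table~\ref{tbl} is $1-e^{-\lambda}$.

\section{Above the critical point: long negative loops}

In this section $\eta=-A^{-3}$. For a large enough constant $C_2$, we assume that
\begin{equation}\label{eq:super}
 A\ge C_2\qquad\text{and}\qquad\eps\ge\frac{\pi^2\sigma^2}{2A^2}+\frac{C_2}{A^3}.
\end{equation}

\subsection{Uniformly light paths}

Apply Lemma~\ref{lem:eigen} with $b=\pi/A$ and $y=0$, so that $f(x)=e^{(1+a)x}\sin(\pi x/A)$. By \eqref{eq:super} we have $\Lambda\ge1$. For $x\in(0,A)$ we now define
\[ \cM g(x)=D\,\E\bigl[g(x+h);\,x+h\in(0,A),\ |\xi|\le K\bigr]. \]
Since $f\le0$ on $[-A,0]$ and on $[A,2A]$, we have $\cM f\ge\Lambda f\ge f$ on $(0,A)$. We remove the surplus by setting
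\[ p(x)=\frac{f(x)}{\cM f(x)}\in(0,1],\qquad \cQ g=p\cdot\cM g . \]
Then $\cQ f=f$ exactly.

\begin{lemma}\label{lem:Q}
For all $j\ge0$ and $x\in(0,A)$, we have $(\cQ^j\exp)(x)\le CAe^x$.
\end{lemma}

\begin{proof}
Writing $x'=x+\eta+\zeta$, we have by \eqref{eq:tilt}
\[ \cM f(x)=e^{\eps+\eta+x}\,\E\bigl[e^{ax'}\sin(\pi x'/A);\,x'\in(0,A),\ |\zeta|\le K\bigr]. \]
By \eqref{eq:nondeg}, with probability at least $c_0$ the step $\zeta$ is directed towards $A/2$ and has size between $c_0$ and $1/c_0$. On that event $\sin(\pi x'/A)\ge c/A$. Thus $\cM f(x)\ge ce^x/A$. Also $(\cM\exp)(x)\le Ce^x$, and therefore
\[ \cQ\exp=f\cdot\frac{\cM\exp}{\cM f}\le CAf . \]
Since $\cQ f=f$, it follows that $\cQ^j\exp\le CAf\le 2CA\exp$ for $j\ge1$. The case $j=0$ is trivial.
\end{proof}

Let $P$ be a path of length $L$ with gains $h_1,\dots,h_L$. Its \emph{heights} are $x_0=1$ and $x_j=1+h_1+\dots+h_j$. We call $P$ \emph{uniformly light} if all its heights lie in $(0,A)$ and all its edges have $|\xi_e|\le K$. In that case every subpath has gain less than $A$, and
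\begin{equation}\label{eq:light}
 \xi(P)\le1-LA^{-3}.
\end{equation}
Give $P$ the \emph{score}
\[ Y_P=\frac{f(x_L)}{2e^A}\prod_{j=0}^{L-1}p(x_j) \]
if it is uniformly light, and $Y_P=0$ otherwise. Then $0\le Y_P\le1$. Because $\cQ f=f$,
\begin{equation}\label{eq:first}
 \E Y_P=D^{-L}\frac{f(1)}{2e^A},\qquad\text{so}\qquad \frac cA\,e^{-A}\le D^L\,\E Y_P\le e^{-A}.
\end{equation}
These bounds do not deteriorate as $L$ grows.

For two paths $P$ and $P'$ of length $L$, a \emph{shared segment} is a maximal run of consecutive edges of $P'$ that belong to $P$. It is a subpath of $P$, traversed in one of the two directions. The \emph{pattern} of $P'$ records, for each shared segment, its starting edge on $P$, its length, its direction, and its position along $P'$. There are at most $(2L^3)^i$ patterns with $i$ segments.

\begin{lemma}\label{lem:overlap}
Suppose that $P'$ has $i\ge1$ shared segments and $u$ edges outside $P$. On the event that $P$ is uniformly light,
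\[ \E[\,Y_{P'}\mid\text{the weights of }P\,]\le D^{-u}(CA)^{i+1}e^{(i-1)A}. \]
\end{lemma}

\begin{proof}
In $Y_{P'}$, bound the factor $f(x_L)/(2e^A)$ by $e^{-A}e^{x_L}$, and bound the factors $p$ belonging to shared edges by $1$. We integrate from the end of $P'$ back to its start, keeping at each stage an upper bound that is a multiple of $e^x$, where $x$ is the current height.

A run of $j$ edges outside $P$ acts as $D^{-j}\cQ^j$, so by Lemma~\ref{lem:Q} it multiplies the bound by at most $D^{-j}CA$. There are at most $i+1$ such runs. A shared segment has gain less than $A$, in whichever direction it is traversed, so it multiplies the bound by at most $e^A$. Finally, $x_0=1$.
\end{proof}

\subsection{Packing and joining the paths}

In this subsection $A$ is fixed as $n\to\infty$, and
\[
 L=\lceil A^7\rceil,\qquad s=\lceil\log_DA^8\rceil,\qquad q=\lceil\log_DA^3\rceil,\qquad M=\lceil A^{-26}e^{-A}n\rceil .
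\]
A path of length $L$ is \emph{clean} if the ball of radius $2L$ around its first vertex induces a tree.

\begin{lemma}\label{lem:pack}
If $G_n$ is tree-like and \eqref{eq:super} holds, then whp there are $M$ clean, uniformly light paths of length $L$ at pairwise distances greater than $2s$.
\end{lemma}

\begin{proof}
Given the weights, mark each clean path $P$ independently with probability $A^{-24}Y_P$. Keep a marked path if no other marked path comes within distance $2s$ of it.

Fix a clean path $P$ and condition on its weights, supposing that it is uniformly light. We bound the sum of the expected scores of the other paths $P'$ within distance $2s$. At most $6(L+1)^2D^{2s}D^L$ paths come this close. Those that share no edge with $P$ have independent weights, so by \eqref{eq:first} they contribute at most $6(L+1)^2D^{2s}e^{-A}\le1$.

A path that shares an edge with $P$ lies in the tree around $P$, so it has exactly one shared segment. At most $D^u$ paths have a given pattern with $u$ edges outside $P$. By Lemma~\ref{lem:overlap}, these paths contribute at most $2L^3(CA)^2\le CA^{23}$ in total.

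Hence $P$, once marked, is kept with probability at least $1-C/A\ge1/2$. There are $(1-o(1))nrD^{L-1}$ clean paths. By \eqref{eq:first}, the expected number kept is at least $cA^{-25}e^{-A}n$. Whether a path is kept depends only on weights and marks within a bounded distance of it. The number kept therefore has variance $O_A(n)$, and whp it is at least $M$.
\end{proof}

The next lemma does not involve the weights. Its last step is the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}.

\begin{lemma}\label{lem:join}
Let $G$ be an $\alpha$-expanding $r$-regular graph on $n$ vertices, with $n$ so large that $M\ge20$. Let $P_1,\dots,P_M$ be clean paths of length $L$ at pairwise distances greater than $2s$. Then $G$ has a loop made of at least $M/2$ of these paths and at most $MA^2$ other edges.
\end{lemma}

\begin{proof}
For each endpoint $t$ of a path $P_i$, let $T_t$ be the union of the non-backtracking walks of length $s$ from $t$ whose first edge is not on $P_i$. This is a $D$-ary tree of depth $s$. The $2M$ trees are pairwise disjoint, and they meet the paths only at their roots. The \emph{core} of $t$ is the set of vertices of depth at most $q$ in $T_t$.

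For $i\ne j$, a \emph{link} from $i$ to $j$ is a path of length at most $A^2$ from the last vertex of $P_i$ to the first vertex of $P_j$ with the following two properties: its interior avoids $P_1,\dots,P_M$, and it avoids all cores except those of its own endpoints. Its \emph{body} is the set of its vertices outside the cores. Two links with four distinct endpoints and disjoint bodies are vertex-disjoint.

\smallskip
\emph{Claim. Let $W$ be a set of at most $MA^2$ vertices outside the cores, and let $I$ and $J$ be disjoint sets of at least $M/10$ indices each. Then some link from $I$ to $J$ avoids $W$.}
\smallskip

Call a leaf of $T_t$ \emph{open} if its path to $t$ in $T_t$ avoids $W$. A vertex of $W$ lies in at most one tree, where it cuts off at most $D^{s-q}$ leaves. So at most $MA^2D^{s-q}\le MD^s/A$ leaves in all are not open. Let $S$ be the set of open leaves of the trees at the last vertices of the paths in $I$. Let $S'$ be the corresponding set for the first vertices of the paths in $J$. Each has at least $MD^s/20$ elements.

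Let $W^*$ be the union of $W$, the paths and the cores. It is disjoint from $S$ and $S'$, and
\[ |W^*|\le M(A^2+L+1+4D^q)\le\frac\alpha2\cdot\frac{MD^s}{20}. \]
By expansion, the ball around $S$ in $G-W^*$ grows by a factor of at least $1+\alpha/2$ at each step, for as long as it has at most $n/2$ vertices. It exceeds $n/2$ vertices within $C\log(n/M)\le CA$ steps, and the same holds for $S'$. So $S$ and $S'$ are joined in $G-W^*$ by a path of length at most $CA$. Extend this path to the roots of the two trees and erase any closed portions. The result has length at most $CA+2s\le A^2$, and is the link required by the claim.

Now perform a depth-first search on the indices, with an unvisited set $U$, a stack, and a finished set $X$. At the start $U$ contains every index. If the stack is empty, push any index from $U$. Otherwise let $i$ be the top index. If some link from $i$ to an index $j\in U$ avoids the bodies of all links chosen so far, choose it and push $j$. If there is none, move $i$ to $X$.

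Each step lowers $|U|-|X|$ by one. Stop when $|U|=|X|$, and let $W$ be the union of the bodies of the chosen links, so that $|W|\le MA^2$. No link from $X$ to $U$ avoids $W$, since it would have been available when its initial index was moved to $X$. By the claim, $|U|=|X|<M/10$. The stack therefore holds more than $4M/5$ indices, and their paths, together with the links between consecutive ones, form a single path.

Apply the claim once more, with $I$ the top $\lceil M/10\rceil$ indices of the stack and $J$ the bottom $\lceil M/10\rceil$. The new link closes a loop through at least $4M/5-2\lceil M/10\rceil\ge M/2$ of the paths. This loop uses at most $M$ links.
\end{proof}

\begin{lemma}\label{lem:lower}
If $G_n$ is tree-like and $\alpha$-expanding and \eqref{eq:super} holds, then whp some loop $\Gamma$ has $\xi(\Gamma)\le-M$, and every edge set $F$ with $\xi(F)\le-M$ has $|F|\ge M/(2A)$.
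\end{lemma}

\begin{proof}
We have $\E[|\xi|;\,|\xi|>A]\le BAe^{-2A}$. By the law of large numbers, whp the edges with $|\xi_e|>A$ have total absolute weight at most $rnBAe^{-2A}\le M/2$. Then
\[ |\xi(F)|\le A|F|+M/2\qquad\text{for every edge set }F, \]
which gives the second assertion. For the loop given by Lemmas~\ref{lem:pack} and~\ref{lem:join}, this bound and \eqref{eq:light} give
\[ \xi(\Gamma)\le\frac M2(1-A^4)+MA^3+\frac M2\le-M. \qedhere \]
\end{proof}

\subsection{Density of the loops}

We can now combine the two bounds.

\begin{theorem}\label{thm:main}
Let $G_n$ be tree-like and $\alpha$-expanding, or let $G_n=G_{n,r}$, and fix the weight law. Let $X_n$ be $|F|$ or $-\xi(F)$ for any choice of ground state $F$, or else the length of the longest negative loop.
\begin{enumerate}
\item[(a)] If $\eps\le0$, then $X_n/n\to0$ in probability.
\item[(b)] If $\eps>0$, then there is a $\delta>0$, depending on the law, such that whp $X_n\ge\delta n$.
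\item[(c)] If $0<\eps\le c$, then whp
\[ \eps^{C}\exp\Bigl[-\frac{\pi\sigma}{\sqrt{2\eps}}\Bigr]\le\frac{X_n}{n}\le\eps^{-C}\exp\Bigl[-\frac{\pi\sigma}{\sqrt{2\eps}}\Bigr]. \]
\end{enumerate}
Part (a) and the upper bound in (c) also hold for the total length of a minimum-weight configuration of disjoint loops and one path between two prescribed vertices.
\end{theorem}

\begin{proof}
A ground state or a negative loop $F$ has $\xi(F)\le0$. An optimal configuration with a prescribed path weighs no more than a shortest path between the two vertices, so whp it has $\xi(F)\le C\log^2n$ by \eqref{eq:max}. In each case Theorem~\ref{thm:upper} gives $X_n\le CA^8e^{-A}n$ whp, for any $A$ satisfying \eqref{eq:sub}. If $\eps\le0$, then every large $A$ qualifies, which proves (a).

For any $A$ satisfying \eqref{eq:super}, Lemma~\ref{lem:lower} gives $X_n\ge M/(2A)\ge\frac12A^{-27}e^{-A}n$ whp. If $\eps>0$, then some $A$ qualifies, which proves (b).

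For (c), put $A_*=\pi\sigma/\sqrt{2\eps}$, which is of order $\eps^{-1/2}$. For a large enough constant $C_3$, condition \eqref{eq:sub} holds at $A=A_*-C_3\log A_*$, and condition \eqref{eq:super} holds at $A=A_*+C_3$. Substituting these two values gives the two bounds.
\end{proof}

For weights $\pm1$, part (c) and \eqref{eq:translate} give \eqref{eq:main}.

\subsection{The finite-size threshold}

To find a single long loop in $G_{n,r}$ we can take $A$ almost as large as $\log n$. Two paths may then share many segments. We sum over the number of segments, as in the second-moment estimate of \cite{MW}.

\begin{theorem}\label{thm:window}
Consider $G_{n,r}$ with a weight law that may depend on $n$, and put
\[ \Delta=\eps-\frac{\pi^2\sigma^2}{2\log^2n}. \]
There is a constant $C$ with the following properties. If $\Delta\le-C\log\log n/\log^3n$, then whp no loop longer than $\log^5n$ has weight at most $0$. If $\Delta\ge C\log\log n/\log^3n$, then whp some loop longer than $\log^5n$ has negative weight.
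\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:nolong}. For the second, take
\[ A=\log n-37\log\log n,\qquad L=\lceil\log^{11}n\rceil . \]
Then \eqref{eq:super} holds and $L^3A^3e^A/n\to0$.

We first work in the pairing model, where a potential path is a sequence of $L$ pairs of half-edges passing through $L+1$ distinct vertices. Let $Y$ be the sum of the scores of the potential paths that are present. The expected number present is $(1+o(1))nrD^{L-1}$, so $\E Y\ge cne^{-A}/A$ by \eqref{eq:first}.

Two potential paths with no common edge have independent scores. The probability that both are present is at most $1+o(1)$ times the product of their probabilities. Such pairs contribute at most $(1+o(1))(\E Y)^2$ to $\E Y^2$.

Now condition on $P$ being present, and fix a pattern with $i\ge1$ shared segments and $u$ edges outside $P$. A path $P'$ with this pattern has $u+1-i$ vertices outside the segments. Each of them can be chosen, together with its half-edges, in at most $nrD$ ways. At each of the $2i$ ends of the segments there are at most $D$ choices of half-edge. The expected number of such $P'$ that are present is thus at most
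\[ (1+o(1))\,(nrD)^{u+1-i}D^{2i}(rn)^{-u}\le CD^un^{1-i}. \]
By Lemma~\ref{lem:overlap}, the pairs with a common edge contribute to $\E Y^2$ at most
\[
 \E Y\sum_{i\ge1}C(2L^3)^i(CA)^{i+1}\Bigl(\frac{e^A}{n}\Bigr)^{i-1}\le CL^3A^2\,\E Y=o\bigl((\E Y)^2\bigr).
\]
So $Y>0$ whp, and this remains true after conditioning on the graph being simple.

By \eqref{eq:light}, whp $G_{n,r}$ has a path $P$ with $\xi(P)\le1-\log^8n$. Let $R$ be a shortest path between its endpoints. Whp $|R|\le C\log n$ and \eqref{eq:max} holds, so the symmetric difference of $P$ and $R$ has weight at most $-\frac12\log^8n$. All its degrees are even, so it splits into edge-disjoint loops. Each loop uses an edge of $R$, so there are at most $C\log n$ of them. One has weight at most $-c\log^7n$, and by \eqref{eq:max} its length is at least $c\log^6n$.
\end{proof}

For weights $\pm1$, this and \eqref{eq:translate} give \eqref{eq:shift}.

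\section{Bit errors in cycle codes}\label{sec:codes}

The \emph{cycle code} of a graph has one bit for each edge, and its codewords are the subgraphs in which all degrees are even. Send a uniformly random codeword through a channel that flips each bit independently with probability $\rho<1/2$. The \emph{bit error rate} of a decoder is the expected fraction of bits that it gets wrong.

\begin{theorem}
Let $G_n$ be as in Theorem~\ref{thm:main}. Let $b_n$ be the bit error rate of a maximum-likelihood decoder for its cycle code, or the least bit error rate of any decoder. If $0<\rho\le\rho_c$, then $b_n\to0$. As $\rho\downarrow\rho_c$, both $\liminf_n b_n$ and $\limsup_n b_n$ are
\[ \exp\left[-\frac{\kappa}{\sqrt{\rho-\rho_c}}+O\Bigl(\log\frac1{\rho-\rho_c}\Bigr)\right]. \]
\end{theorem}

\begin{proof}
Give weight $-1$ to the flipped edges and $+1$ to the others. The codeword that differs from the transmitted one on an even subgraph $F$ has posterior probability proportional to $e^{-2\xi(F)}$. A maximum-likelihood decoder therefore errs on an edge-disjoint union of loops $F$ with $\xi(F)\le0$. Theorem~\ref{thm:upper} gives the upper bounds, with $A$ chosen as in the proof of Theorem~\ref{thm:main}.

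For the lower bound we sample a codeword from the posterior, as in \cite{DWXY}. Take $A=A_*+C_3$ and let $k=M/A^2$. By Lemma~\ref{lem:lower}, whp $\sum_Fe^{-2\xi(F)}\ge e^{2M}$. The subgraphs with at most $k$ edges contribute at most
\[ \Bigl(\frac{ern}{2k}\Bigr)^ke^{2\theta k}\le e^{CAk}\le e^M \]
to this sum. So whp the sample differs from the transmitted codeword in more than $k$ bits.

If a bit has posterior probability $t$ of being $1$, then the sample gets it wrong with conditional probability $2t(1-t)$. Every decoder gets it wrong with conditional probability at least $\min(t,1-t)\ge t(1-t)$. Hence every decoder has bit error rate at least $(1-o(1))k/(rn)\ge cA^{-28}e^{-A}$. Equation \eqref{eq:translate} completes the proof.
\end{proof}

\end{document}
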